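# Exact co-clustering of network data in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article shows that a stochastic co-blockmodel can be fitted to an arbitrary binary array exactly, in polynomial time, whenever its last class is useful. If $K$ classes improve the least squares criterion by a fixed amount over $K-1$, a deterministic polynomial-time algorithm finds the global optimum. Without this condition the problem is NP-hard. The condition holds with probability tending to one for dense exchangeable data, unless the generative model is itself a co-blockmodel with fewer classes. Parallel results hold for profile likelihood with bounded log-odds, and for $K$-means clustering of bounded data in any dimension. We also prove an oracle inequality with leading constant one, for arbitrary connection probabilities. For fixed $K$ its remainder is the reciprocal of the degree, up to logarithms. This squares the previously available rate and matches a minimax lower bound.

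## 1. Introduction

Blockmodels summarize a network by grouping its nodes and reporting the density of connections between groups. When the rows and columns of a binary array are grouped separately, the task is called co-clustering. The classical guarantees for blockmodel fitting assume that the groups exist [Bickel and Chen (2009), Rohe, Chatterjee and Yu (2011)].

Choi and Wolfe (2014) removed this assumption. They proved that the global optimizers of the least squares and profile likelihood criteria approach the best blockmodel approximation to any separately exchangeable process, and Choi (2017) improved their rate. Choi and Wolfe noted that no efficient exact algorithm was known for these optimizers, and suggested that one might exist when the data contain distinct clusters.

Existing methods do not settle this question. Guarantees for spectral algorithms rest on a planted model. Worst-case algorithms either lose a constant factor [Anagnostopoulos, Dasgupta and Kumar (2012)], or need time exponential in a power of $1/\varepsilon$ to reach additive error $\varepsilon$ [Frieze and Kannan (1999), Alon et al. (2003)].

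This article gives an affirmative answer for worst-case data. The only requirement is that $K$ classes fit better than $K-1$ by a fixed amount, however small. The clusters may explain a small part of the variation, the optimum need not be unique, and the remainder of the array may be adversarial. In particular, if $K$ classes are too few to describe a dense generative model, then the least squares estimator is computable in polynomial time with probability tending to one.

We also determine how accurate this estimator is. Uniform concentration bounds its excess risk on the observed nodes by $d^{-1/2}$, where $d$ is the scale of the degrees. The faster rate $d^{-1}$ has been available for it only after multiplying the approximation error by a constant larger than one [Gao et al. (2016), Klopp, Tsybakov and Verzelen (2017)]. Under misspecification such a bound does not show that the excess risk vanishes. We obtain the rate $d^{-1}$, up to logarithms, with constant one.

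Both results come from one observation. Suppose that a proportion $p$ of the rows are within $t$ of a tie between two classes. Moving all of them costs $pt$, while refitting the block means afterwards gains order $p^2$. At an optimum, therefore, $p=O(t)$. A margin condition that is usually imposed as a hypothesis thus holds automatically.

Section 2 fixes the setting, and Section 3 states the results. Section 4 establishes the margin property and states our main technical theorem, which Section 5 proves. Section 6 proves the oracle inequality, and Section 7 discusses related work and limitations. Appendices A–C contain the remaining proofs.

## 2. Models and fitting criteria

Throughout, $C$ and $c$ are positive absolute constants that may change between appearances.

### 2.1. Binary arrays

Inner products $\langle\cdot,\cdot\rangle$ and norms $\|\cdot\|$ on $\mathbb R^m$, $\mathbb R^n$ and $\mathbb R^{m\times n}$ are taken with respect to the uniform probability measure. For a set $U$ of rows or columns, $|U|$ is its proportion. Matrices act as kernels:
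$$(Yv)_i=\frac1n\sum_jY_{ij}v_j,\qquad (Y^*u)_j=\frac1m\sum_iY_{ij}u_i .$$
Thus $\|Y\|$ is the Hilbert–Schmidt norm, and we write $\|Y\|_{\rm op}$ for the operator norm. On $\mathbb R^K$ we use the ordinary dot product and the unnormalized norms $|\cdot|_1$ and $|\cdot|_\infty$.

Our main algorithmic result needs no model. The statistical results use the following one.

**Definition 2.1 (Array model).** Fix $\rho\in(0,1]$ and $W\in[0,1]^{m\times n}$, and let the $A_{ij}$ be independent $\operatorname{Bernoulli}(\rho W_{ij})$ variables. Put
$$Y=A/\rho,\qquad E=Y-W,\qquad N=\max(m,n),\qquad d=\rho\min(m,n).$$
The array is *generated by* a measurable $\omega:[0,1]^2\to[0,1]$ if $W$ is first drawn as $W_{ij}=\omega(\xi_i,\zeta_j)$, with independent uniform $\xi_i,\zeta_j$.

By the Aldous–Hoover theorem, every infinite separately exchangeable binary array is a mixture of such arrays with $\rho=1$.

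We use one fact about the noise. Consider a symmetric $k\times k$ matrix with independent centered entries bounded by one, whose variances sum to at most $v$ in each row. Its ordinary spectral norm is at most $C(\sqrt v+t)$ with probability at least $1-ke^{-t^2}$ [Bandeira and van Handel (2016), Corollary 3.12 and Remark 3.13]. Applied to the symmetric dilation of $A-\rho W$, this gives
$$\mathbb P\big(\|E\|_{\rm op}\le Cd^{-1/2}\big)\ge1-1/N\qquad\text{if }d\ge\log N\ge1. \tag{2.1}$$

### 2.2. Co-blockmodel criteria

A co-clustering is a pair of labelings $S\in\{1,\dots,K\}^m$ and $T\in\{1,\dots,K\}^n$. Its class proportions are $\mu_a$ and $\nu_b$, and empty classes are allowed. Let $\mathcal M_K$ be the set of all matrices $(\theta_{S(i)T(j)})$ with $\theta\in\mathbb R^{K\times K}$. Let $\Pi_{ST}$ be the orthogonal projection that averages a matrix over each block. Then
$$\|\Pi_{ST}E\|\le\sqrt K\,\|E\|_{\rm op}. \tag{2.2}$$

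**Definition 2.2 (Criteria and gain).** For $\beta\in\mathbb R^{K\times K}$ let
$$L(\beta,S,T)=\frac1{mn}\sum_{i,j}\big\{\psi(\beta_{S(i)T(j)})-Y_{ij}\beta_{S(i)T(j)}\big\},\qquad L_K=\inf_{\beta,S,T}L(\beta,S,T).$$
The *least squares criterion* has $\psi(x)=x^2/2$. The *likelihood criterion* has $\psi(x)=\log(1+e^x)$ and $Y=A$. The *gain* of the $K$th class is $\delta_K=L_{K-1}-L_K$.

For least squares, $L$ is half the mean squared error up to an additive constant, and $\min_\beta L=-\|\Pi_{ST}Y\|^2/2$. For likelihood, $-L$ is the normalized log-likelihood and $\beta$ is the matrix of log-odds. The minimizers are the two estimators of Choi and Wolfe (2014).

## 3. Algorithms and oracle inequalities for co-clustering

### 3.1. Exact computation

**Theorem 3.1 (Exact co-clustering).** *Let $Y=A\in\{0,1\}^{m\times n}$ be arbitrary, with $m,n,K\ge2$.*

1. *There is a deterministic algorithm that, given only $A$ and $K$, returns a global minimizer of the least squares criterion. Its running time is at most $(mn)^{(K/\delta_K)^C}$.*
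2. *There is a deterministic algorithm that, given also $\delta\in(0,1]$ and $B\ge1$, runs in time $(mn)^{(Ke^B/\delta)^C}$. It returns a global minimizer of the likelihood criterion provided that $\delta_K\ge\delta$ and that some global minimizer has $\max_{a,b}|\beta_{ab}|\le B$.*

The largest absolute log-odds also appears in the likelihood oracle inequality of Choi and Wolfe (2014).

Call $\omega$ a *$k$-class co-blockmodel* if $\omega(x,y)=\theta_{\sigma(x)\tau(y)}$ almost everywhere, for some measurable $\sigma,\tau$ with values in $\{1,\dots,k\}$.

**Corollary 3.1.** *Let $A$ be generated by $\omega$, with $\rho=1$ and with $K$ and $m/n$ fixed. Suppose that $\omega$ is not a $(K-1)$-class co-blockmodel. Then, with probability tending to one, the least squares estimator is computed exactly in time $n^{C(\omega,K)}$.*

The same method applies to ordinary clustering.

**Corollary 3.2.** *Let $z_1,\dots,z_m$ lie in the unit ball of a Euclidean space of any dimension. Suppose that the optimal mean squared error with $K$ centers is at least $\delta>0$ smaller than with $K-1$ centers. Given $\delta$ and the Gram matrix, an optimal $K$-means partition can be found deterministically in time $m^{(K/\delta)^C}$.*

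These three statements are proved in Appendix A.

### 3.2. Oracle inequalities

The excess risk of a fitted matrix $\Theta$ is
$$\mathcal E(\Theta)=\|\Theta-W\|^2-\min_{\Theta'\in\mathcal M_K}\|\Theta'-W\|^2 .$$
The next result makes no assumption on $W$ or on the gain.

**Theorem 3.2 (Fast oracle inequality).** *In Definition 2.1 let $d\ge\log N\ge1$, and put $\Lambda=\log(ed)$. With probability at least $1-C/N$, every fit $\hat\Theta=\Pi_{ST}Y$ with*
$$\|Y-\hat\Theta\|^2\le\min_{\Theta\in\mathcal M_K}\|Y-\Theta\|^2+\varepsilon_{\rm opt}$$
*satisfies*
$$\mathcal E(\hat\Theta)\le C\left\{\frac{K\Lambda^3}{d}+\frac{(K\Lambda)^{3/2}}{\sqrt{mn\rho}}\right\}+2\varepsilon_{\rm opt}. \tag{3.1}$$

**Theorem 3.3 (Lower bound).** *Let $m=n$, and let $K$ be a power of two dividing $n$, with $2\le K\le\sqrt d/384$. Every estimator $\hat\Theta$ with values in $\mathcal M_K$ satisfies*
$$\sup_W\mathbb E\,\mathcal E(\hat\Theta)\ge cK/d .$$

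In this range (3.1) is optimal up to powers of $\Lambda$ whenever $K\rho$ is bounded, and in particular for fixed $K$. The corresponding term under correct specification is $(\log K)/d$ [Gao et al. (2016)]. Misspecification therefore changes the dependence on $K$, but leaves the power of $d$ unchanged.

The fast rate is attainable efficiently, including for sparse arrays.

**Corollary 3.3.** *Let $A$ be generated by any $\omega$, with $K$ and $m/n$ fixed, $\rho$ known and $d\ge\log N$. There is an estimator $\hat\Theta\in\mathcal M_K$, computable in time $n^{C(\omega,K)}$, such that $\mathcal E(\hat\Theta)=\mathcal O_P(d^{-1}\log^3d)$. It depends on $\omega$ only through two tuning constants.*

### 3.3. Remarks on Theorems 3.1 and 3.2

The dependence on the gain cannot be removed, as Appendix C shows.

**Proposition 3.1.** *Minimizing the least squares criterion for binary arrays is NP-hard when $K=2$.*

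**Remark 3.1.** Running times count operations on real numbers, including logarithms, with singular value decompositions charged at polynomial cost. For least squares with rational input, irrational quantities occur only in Step 3 of Section 5, where inverse-polynomial accuracy suffices. Those bounds therefore also hold on a Turing machine.

**Remark 3.2.** The risk $\mathcal E$ concerns the observed nodes and charges for errors in their labels. Choi and Wolfe (2014) and Choi (2017) also study a population risk, in which the labels are optimized out. That risk includes the sampling error of the class proportions, which is of order $n^{-1/2}$ even under correct specification [Klopp, Tsybakov and Verzelen (2017)]. We do not claim (3.1) for it.

## 4. Regularity of optimal co-clusterings

### 4.1. Optimal fits have few near-ties

Let $Y$ be any real matrix, and let $(\beta,S,T)$ attain $L_K$. Take $B\ge\max(1,\max_{a,b}|\beta_{ab}|)$ and put $\kappa=\min_{[-B,B]}\psi''$. Then $\kappa=1$ for least squares and $\kappa\ge e^{-B}/4$ for likelihood. In both cases $\psi''\le1$.

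Write $\beta_a$ for row $a$ of $\beta$. The loss of row $i$ at a parameter $v\in\mathbb R^K$ is
$$f_i(v)=\frac1n\sum_j\big\{\psi(v_{T(j)})-Y_{ij}v_{T(j)}\big\}.$$
The distances between row classes and between column classes are given by
$$\Delta_{aa'}^2=\sum_b\nu_b(\beta_{ab}-\beta_{a'b})^2,\qquad \bar\Delta_{bb'}^2=\sum_a\mu_a(\beta_{ab}-\beta_{ab'})^2 .$$

**Lemma 4.1 (Automatic margin).** *Let $a\ne a'$ and $t\ge0$. The proportion $p$ of rows with $S(i)=a$ and $f_i(\beta_{a'})-f_i(\beta_a)\le t$ satisfies*
$$p\,\Delta_{aa'}^2\le16t/\kappa^2 .$$
*The same holds for columns.*

*Proof.* Write $\Delta=\Delta_{aa'}$ and $h=\kappa p/4\le1/4$. Move these rows to class $a'$, and replace $\beta_{a'}$ by $v=(1-h)\beta_{a'}+h\beta_a$.

The total loss of the original members of class $a'$ has zero gradient at $\beta_{a'}$. Their contribution to $L$ therefore rises by at most $h^2\Delta^2/2$. For a moved row, strong convexity gives
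$$f_i(v)-f_i(\beta_a)\le(1-h)t-\kappa h(1-h)\Delta^2/2 .$$
Since $L$ cannot decrease,
$$0\le pt-\tfrac3{32}\kappa^2p^2\Delta^2+\tfrac1{32}\kappa^2p^2\Delta^2. \qquad\square$$

A positive gain need not separate the classes on both sides of the array, but it does so on one side.

**Lemma 4.2.** *Suppose that $\delta_K\ge\delta>0$. After transposing the array if necessary,*
$$\min(\nu_b,\nu_{b'})\,\bar\Delta_{bb'}^2\ge\delta/3\qquad\text{for all }b\ne b'. \tag{4.1}$$
*In particular, $\bar\Delta^2_{bb'}\ge\delta/3$ and $\nu_b\ge\delta/(12B^2)$.*

*Proof.* Otherwise there are $a\ne a'$ and $b\ne b'$, with $\mu_a\le\mu_{a'}$ and $\nu_b\le\nu_{b'}$, such that $\mu_a\Delta^2_{aa'}$ and $\nu_b\bar\Delta^2_{bb'}$ are both less than $\delta/3$.

Relabel $a$ as $a'$. This moves the matrix $(\beta_{S(i)T(j)})$ by less than $\sqrt{\delta/3}$, and at most doubles each row proportion. Relabeling $b$ as $b'$ then moves it by less than $\sqrt{2\delta/3}$.

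The result has $K-1$ classes on each side and is constant on the original blocks. Since $\beta$ is stationary and $\psi''\le1$, the criterion has risen by less than $(1+\sqrt2)^2\delta/6<\delta$. This is a contradiction. The last assertions follow from $\bar\Delta_{bb'}\le2B$. $\square$

### 4.2. A general result on finding regular co-clusterings

A *score system* is a triple $\pi=(\beta,\alpha,\bar\alpha)$, with $\beta\in[-\frac12,\frac12]^{K\times K}$ and $\alpha,\bar\alpha\in\mathbb R^K$. Define the row features $x_i(T)\in\mathbb R^K$, the row scores $s$ and the column scores $y_j(S)\in\mathbb R^K$ by
$$x_i(T)_b=\frac1n\sum_{j:T(j)=b}Y_{ij},\qquad s(x,a)=x\cdot\beta_a-\alpha_a,\qquad y_j(S)_b=\frac1m\sum_iY_{ij}\beta_{S(i)b}-\bar\alpha_b .$$
Let $g(y)$ be the largest coordinate of $y$ minus the second largest. For $t\ge0$, define the plausible row labels and their diameter by
$$\mathcal A_t(x)=\big\{a:\ s(x,a)\ge s(x,a')-t|\beta_a-\beta_{a'}|_\infty\text{ for all }a'\big\},$$
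$$D_t(x)=\max_{a,a'\in\mathcal A_t(x)}|\beta_a-\beta_{a'}|_\infty\le1 .$$
Directly from the definition,
$$\mathcal A_t(x)\subset\mathcal A_{t+|x-x'|_1}(x'). \tag{4.2}$$
Measuring uncertainty by $D_t$ allows row classes to be arbitrarily close to one another.

**Definition 4.1 (Regular co-clustering).** A pair $(S,T)$ is *$M$-regular* for $\pi$ if each $S(i)$ lies in $\mathcal A_0(x_i(T))$, each $T(j)$ indexes a largest coordinate of $y_j(S)$, and for all $t>0$,
$$\frac1m\sum_iD_t(x_i(T))\le Mt,\qquad \big|\{j:g(y_j(S))\le t\}\big|\le Mt. \tag{4.3}$$

**Proposition 4.1.** *Let $(\beta,S,T)$ attain $L_K$ and satisfy (4.1). Put $\alpha_a=\sum_b\nu_b\psi(\beta_{ab})$ and $\bar\alpha_b=\sum_a\mu_a\psi(\beta_{ab})$. Then $(S,T)$ is $M$-regular for $\pi=(\beta,\alpha,\bar\alpha)/(2B)$, with*
$$M=384K^2B^2/(\kappa^2\delta). \tag{4.4}$$

*Proof.* The scores are the negatives of the row and column losses, divided by $2B$. By optimality, every node has a label of maximal score.

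Let $p_{aa'}$ be the proportion of rows with $S(i)=a$ and $a'\in\mathcal A_t(x_i(T))$. These rows satisfy $f_i(\beta_{a'})-f_i(\beta_a)\le t|\beta_a-\beta_{a'}|_\infty$. Moreover,
$$\Delta_{aa'}^2\ge|\beta_a-\beta_{a'}|_\infty^2\,\delta/(12B^2).$$
Lemma 4.1 thus gives $p_{aa'}|\beta_a-\beta_{a'}|_\infty\le192B^2t/(\kappa^2\delta)$. The diameter of a set is at most twice the largest distance from one of its members, so summing over $a,a'$ gives the first bound in (4.3).

For the second bound, apply Lemma 4.1 to each pair of column classes, with threshold $2Bt$ and $\bar\Delta^2_{bb'}\ge\delta/3$. $\square$

Our main technical result says that regular co-clusterings can be found efficiently.

**Theorem 4.1.** *Let $M\ge K\ge2$ and $\gamma=1/(400M^2)$. Given $Y$, $\pi$ and $M$, a deterministic algorithm produces in time $(mn)^{M^C}$ a list of column labelings with the following property.*

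*Suppose that $Y=W+E$ for some matrices with $\max_{i,j}|W_{ij}|\le1$ and $\|E\|_{\rm op}\le\eta\le\gamma$. Let $(S,T)$ be $M$-regular for $\pi$. If $\eta=0$, the list contains $T$. In general, it contains a labeling $T'$ such that any choice of $S'(i)\in\mathcal A_0(x_i(T'))$ satisfies*
$$\frac1m\sum_i\big\{s(x_i(T),S(i))-s(x_i(T),S'(i))\big\}\le60M\eta^2/\gamma^2. \tag{4.5}$$

The algorithm is not told the decomposition of $Y$.

## 5. Proof of Theorem 4.1

Suppose that $T$ is known apart from a proportion $r$ of errors. Regularity confines the remaining uncertainty to a subarray whose sides have weight $O(r)$. A bounded number of guesses describes the effect of that subarray to any fixed relative accuracy, and this is enough to halve $r$. The result is a search tree of logarithmic depth and bounded degree.

### 5.1. Halving the error

Let $d_{\rm Ham}(T,T')$ be the proportion of columns at which $T$ and $T'$ differ.

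**Lemma 5.1.** *Given $Y,\pi,M$, a labeling $T'$ and $r\in(0,1]$, one can list at most $\exp(M^C)$ labelings, in time $\exp(M^C)(mn)^C$, with the following property. Under the hypotheses of Theorem 4.1, if $d_{\rm Ham}(T,T')\le r$ and $\eta\le\gamma r$, then some listed $T''$ has $d_{\rm Ham}(T,T'')\le r/2$.*

*Proof.* We first describe the procedure. Choose $S'(i)\in\mathcal A_0(x_i(T'))$, and compute
$$w_i=D_{3r}(x_i(T')),\qquad V=\{j:g(y_j(S'))\le16Mr\}.$$
Define an operator $G:\mathbb R^m\to\mathbb R^n$ by $Gu=1_V\,Y^*(\sqrt w\,u)$, where products are taken coordinatewise. Put
$$H=16M^{3/2},\qquad k=\lceil H^2/\gamma^2\rceil,\qquad R=\sqrt{7Mr}.$$

Take orthonormal right singular vectors of $G$ for its $k$ largest singular values, or a full basis of them if $m<k$. Let $\mathcal N$ consist of their linear combinations whose coefficients lie in $[-R,R]$ and are multiples of $\gamma R/(H\sqrt k)$. This set has at most $(3k)^k$ elements.

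For each $(\tilde u^1,\dots,\tilde u^K)\in\mathcal N^K$, list one labeling satisfying
$$T''(j)\in\mathop{\rm argmax}_b\big\{y_j(S')_b+(G\tilde u^b)_j\big\}. \tag{5.1}$$
The size and running time are as claimed. It remains to show that one choice succeeds.

*Step 1: the uncertain rows.* Let $v_b=1_{T=b}-1_{T'=b}$. These vectors have entries in $\{0,\pm1\}$, and $\sum_b\|v_b\|^2\le2r$. Hence
$$|x_i(T)-x_i(T')|_1\le2r+e_i,\qquad e_i=\sum_b|(Ev_b)_i|,\qquad \|e\|^2\le2K\gamma^2r^3. \tag{5.2}$$
Call row $i$ bad if $e_i>r$. The bad rows have proportion at most $2K\gamma^2r$.

Put $z_i=\beta_{S(i)}-\beta_{S'(i)}$. For a good row, (4.2) gives
$$\{S(i),S'(i)\}\subset\mathcal A_{3r}(x_i(T'))\subset\mathcal A_{6r}(x_i(T)),$$
so $|z_i|_\infty\le w_i\le D_{6r}(x_i(T))$. For a bad row, $|z_i|_\infty$ and $w_i$ are at most one. By (4.3),
$$\frac1m\sum_iw_i\le7Mr,\qquad \frac1m\sum_i|z_i|_\infty\le7Mr. \tag{5.3}$$

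*Step 2: the uncertain columns.* Let $z^b=(z_{ib})_i\in\mathbb R^m$, so that
$$y_j(S)_b-y_j(S')_b=(Y^*z^b)_j .$$
By (5.3), the entries of $W^*z^b$ are at most $7Mr$ in absolute value, and $\|E^*z^b\|^2\le7M\gamma^2r^3$.

Call column $j$ bad if $|(E^*z^b)_j|>Mr$ for some $b$. The bad columns have proportion at most $7\gamma^2r$. A good column has $|y_j(S)-y_j(S')|_\infty\le8Mr$.

Since $G\tilde u^b$ vanishes outside $V$, rule (5.1) correctly labels every good column outside $V$. A good column inside $V$ has $g(y_j(S))\le32Mr$. By (4.3),
$$|V|\le33M^2r. \tag{5.4}$$

*Step 3: guessing the interaction.* By (5.3) and (5.4), the part of $G$ contributed by $W$ has Hilbert–Schmidt norm at most $(231M^3r^2)^{1/2}\le Hr$. The part contributed by $E$ has operator norm at most $\gamma r$. Thus $\|G\|_{\rm op}\le2Hr$, and the $(k+1)$st singular value of $G$ is at most $Hr/\sqrt k+\gamma r\le2\gamma r$.

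Given $u$ with $\|u\|\le R$, project it onto the chosen singular vectors and round the coefficients toward zero. This yields $\tilde u\in\mathcal N$ with
$$\|Gu-G\tilde u\|\le2\gamma rR+2Hr\cdot\gamma R/H=4\gamma rR. \tag{5.5}$$

Write $z^b=\sqrt w\,u^b+\tilde z^b$, where $u^b$ vanishes on the bad rows and wherever $w_i=0$, and $\tilde z^b$ vanishes on the good rows. On good rows $(u_i^b)^2\le w_i$, so $\|u^b\|\le R$. For the bad rows, treating $W$ and $E$ separately gives
$$\|1_VY^*\tilde z^b\|\le2K\gamma^2r\sqrt{33M^2r}+\gamma r\sqrt{2K\gamma^2r}\le\gamma rR .$$

Now choose $\tilde u^b$ from $u^b$ as in (5.5). For each $b$, the score in (5.1) differs on $V$ from $y_j(S)_b$ by a vector of norm at most $5\gamma rR$. A column in $V$ can be mislabeled for only two reasons.

- It has $g(y_j(S))\le r/(4M)$. By (4.3), such columns have proportion at most $r/4$.
- One of its scores has error greater than $r/(8M)$. By Chebyshev's inequality, such columns have proportion at most
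$$K(5\gamma rR)^2(8M/r)^2=11200KM^3\gamma^2r\le r/8 .$$

Adding the bad columns gives $d_{\rm Ham}(T,T'')\le r/4+r/8+7\gamma^2r\le r/2$. $\square$

### 5.2. Iterating across scales

Start from an arbitrary labeling at level zero. Obtain level $l+1$ by applying Lemma 5.1, with $r=2^{-l}$, to every labeling at level $l$. Stop at the first level with $2^{-l}<1/n$, and list the labelings from all levels. The total time is $(mn)^{M^C}$.

Among these levels, take the smallest $r=2^{-l}$ with $\eta\le\gamma r$. By induction, that level contains some $T'$ with $d_{\rm Ham}(T,T')\le r$.

If it is the last level, as it is when $\eta=0$, then $T'=T$ and the left side of (4.5) is zero. Otherwise $r<2\eta/\gamma$. Since $S'(i)$ maximizes $s(x_i(T'),\cdot)$, the left side of (4.5) is at most
$$\frac1m\sum_i\big(x_i(T)-x_i(T')\big)\cdot z_i\le14Mr^2+\sqrt{2K\gamma^2r^3}\sqrt{7Mr}\le15Mr^2,$$
by (5.2) and (5.3). This proves Theorem 4.1. $\square$

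## 6. Proof of Theorem 3.2

We now apply the margin argument to $W$. It shows that the set of nearly optimal approximations,
$$\mathcal B_\varepsilon=\{\Pi_{ST}W:\ \mathcal E(\Pi_{ST}W)\le\varepsilon\},$$
has small metric entropy. All its members have entries in $[0,1]$.

### 6.1. Entropy of nearly optimal fits

For $\Theta=\Pi_{ST}W$, let $c_a\in\mathbb R^n$ be the common row of $\Theta$ in a nonempty class $a$. In this section write $f_i(a)=\|W_i-c_a\|^2$, where $W_i$ is row $i$ of $W$, and $\Delta_{aa'}=\|c_a-c_{a'}\|$.

**Lemma 6.1.** *Let $\Theta\in\mathcal B_\varepsilon$. For distinct nonempty classes $a,a'$, let $U_{aa'}\subset S^{-1}(a)$ be disjoint sets, of proportions $p_{aa'}$. Suppose that $f_i(a')-f_i(a)\le u_a$ on $U_{aa'}$, where $u_a>0$. Call $(a,a')$ heavy if $p_{aa'}\Delta_{aa'}^2>64\mu_au_a$. Then*
$$\sum_{\rm heavy}p_{aa'}u_a\le4\varepsilon .$$

*Proof.* Denote the sum by $\Sigma$. Let $Q$ average a row over the classes of $T$, and put
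$$v_{aa'}=\frac1m\sum_{i\in U_{aa'}}Q(W_i-c_a).$$
We have $2\langle W_i-c_a,c_{a'}-c_a\rangle=\Delta_{aa'}^2-\{f_i(a')-f_i(a)\}$. A heavy pair has $u_a\le\Delta_{aa'}^2/2$, and hence $\|v_{aa'}\|\ge p_{aa'}\Delta_{aa'}/4$.

Mark each class independently with probability one half. Move $U_{aa'}$ to class $a'$ whenever $(a,a')$ is heavy, $a$ is marked and $a'$ is unmarked. With the $c_a$ fixed, the expected squared error rises by at most $\Sigma/4$.

For a marked class $a$, let $v_a$ be the sum of $v_{aa'}$ over the sets that left it. Before the move, the vectors $Q(W_i-c_a)$ summed to zero over this class, and no rows have entered it. Replacing $c_a$ by $c_a-v_a/\mu_a$ therefore lowers the error by at least $\|v_a\|^2/\mu_a$.

Given that $a$ is marked, the terms of $v_a$ are included independently with probability one half. The expected total reduction is thus at least
$$\frac18\sum_{\rm heavy}\frac{\|v_{aa'}\|^2}{\mu_a}\ge\frac1{128}\sum_{\rm heavy}\frac{p_{aa'}^2\Delta_{aa'}^2}{\mu_a}\ge\frac\Sigma2 .$$
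The new matrix lies in $\mathcal M_K$, so $\Sigma/2-\Sigma/4\le\varepsilon$. $\square$

We use the dual Sudakov inequality [Pajor and Tomczak-Jaegermann (1986); Ledoux and Talagrand (1991), Section 3.3]. It concerns any seminorm $\|\cdot\|_*$ on a Euclidean space with standard Gaussian vector $Z$. The Euclidean ball of radius $R$ can be covered by at most $\exp\{C(R\,\mathbb E\|Z\|_*/u)^2\}$ seminorm balls of radius $u$.

**Lemma 6.2.** *Let $0<\varepsilon\le s^2\le1$. Any subset of $\mathcal B_\varepsilon$ of diameter at most $s$ can be partitioned into at most $\exp(J/s^2)$ sets of diameter at most $s/2$, where*
$$J=C(K^3+NK\varepsilon)\log(eK/\varepsilon).$$

*Proof.* Fix a member $\Theta'$ of the subset. To each member $\Theta=\Pi_{ST}W$ we attach a record that determines it to within $s/4$. The *cost* of a part of the record is the logarithm of its number of possible values. Put $t=10^{-5}s^2/K$ and $\ell=\log(eK/\varepsilon)$.

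*Coarse information.* Retain the row classes with $\mu_a\ge t$. The others contain a proportion at most $Kt$ of the rows. For a retained class put $t_a=t\lceil1/(K\mu_a)\rceil$. Then
$$t_a\ge t,\qquad \sum_a\mu_at_a\le2t,\qquad t_a^2\ge t^2/(K\mu_a).$$
Let $c_a'$ be the row of $\Theta'$ closest to $c_a$, and put $R_a=\|c_a-c_a'\|$. Since $\sum_a\mu_aR_a^2\le s^2$, we have
$$\sum_aR_a^2/t_a^2\le Ks^2/t^2. \tag{6.1}$$
Record the retained classes, the $c_a'$ and the $t_a$. Record also $R_a$ and $\|c_a\|^2$, rounded up to multiples of $t$. As $\Theta'$ has at most $K$ distinct rows, this costs at most $CK\ell$.

*Scores.* Let $q=\log(1/t)\le C\ell$, and consider the seminorm
$$\|v\|_*=\Big(\frac1m\sum_i|\langle W_i,v\rangle|^q\Big)^{1/q}.$$
Since $\|W_i\|\le1$, we have $\mathbb E\|Z\|_*\le\sqrt q$. Apply dual Sudakov to the balls about the $c_a'$ with the recorded radii, and record vectors $\tilde c_a$ with $\|c_a-\tilde c_a\|_*\le t_a/e$. By (6.1), this costs at most $C\ell K^3/s^2$.

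Call a row exceptional if its class was not retained, or if $|\langle W_i,c_a-\tilde c_a\rangle|>t_a$ for some retained $a$. By Markov's inequality, the exceptional rows have proportion at most $2Kt$.

The record determines numbers $\tilde f_i(a)$ that are within $3t_a$ of $f_i(a)$ on nonexceptional rows. Let $S'(i)$ minimize $\tilde f_i(a)+3t_a$ over the retained classes. On nonexceptional rows,
$$f_i(S'(i))\le f_i(S(i))+6t_{S(i)} .$$

*Corrections.* Apply Lemma 6.1 with $u_a=6t_a$, letting $U_{aa'}$ consist of the nonexceptional rows with $S(i)=a$ and $S'(i)=a'$. The heavy pairs contain a proportion at most $p=\min(1,\varepsilon/t)$ of the rows. Record these rows and their true labels. Since $p\ge\varepsilon$, this costs at most
$$pm\log(eK/p)\le C\ell NK\varepsilon/s^2 .$$
Let $S''$ be $S'$ with these corrections. Its errors lie in the remaining pairs or among the exceptional rows, so
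$$\frac1m\sum_i\|c_{S(i)}-c_{S''(i)}\|^2\le384K\sum_a\mu_at_a+2Kt\le770Kt. \tag{6.2}$$

*Combining rows and columns.* Construct $T''$ in the same way. By (6.2), averaging $\Theta$ over the row classes of $S''$ has squared error at most $770Kt$, and likewise for $T''$. These two averaging operations are commuting orthogonal projections. Hence
$$\|\Theta-\Pi_{S''T''}\Theta\|^2\le1540Kt\le s^2/64 .$$
Finally, record the $K^2$ block values of $\Pi_{S''T''}\Theta$ to accuracy $s/8$, at cost $CK^2\ell$. The record now determines $\Theta$ to within $s/4$, and its total cost is at most $J/s^2$. $\square$

### 6.2. Bounding the excess risk

Let $\Theta^*$ minimize $\|\Theta-W\|$ over $\mathcal M_K$. It is a block average of $W$. Note that $mn\rho=Nd$, and put
$$\varepsilon_0=C_0\big\{K\Lambda^3/d+(K\Lambda)^{3/2}/\sqrt{Nd}\big\}$$
for a large constant $C_0$. We claim that, with probability at least $1-C/N$, the event in (2.1) holds and
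$$\max_{\Theta\in\mathcal B_\varepsilon}\langle\Theta-\Theta^*,E\rangle\le\varepsilon/8\quad\text{for every }\varepsilon=2^{-k}\in[\varepsilon_0,1]. \tag{6.3}$$

Fix such an $\varepsilon$. Since $\varepsilon\ge K/d$, we may take $J=C\Lambda(K^3+NK\varepsilon)$ in Lemma 6.2. Let $l_0\le C\Lambda$ be the least integer with $4^{-l_0}\le\varepsilon$.

The lemma gives nested partitions of $\mathcal B_\varepsilon$ at levels $0,\dots,l_0$. Level $l$ has at most $\exp(4^lJ)$ cells, each of diameter at most $2^{-l}$. Choose a representative of each cell, with $\Theta^*$ at level zero.

The difference $X$ between a representative at level $l$ and that of its parent cell has $\|X\|\le2^{1-l}$ and entries in $[-1,1]$. Bernstein's inequality gives
$$\mathbb P\Big(\langle X,E\rangle>\|X\|\sqrt{\frac{2x}{Nd}}+\frac{x}{Nd}\Big)\le e^{-x}.$$
Take $x=2\cdot4^lJ$. By a union bound, these estimates hold at all levels outside an event of probability at most $e^{-J}$.

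A member of $\mathcal B_\varepsilon$ differs from its last representative by a matrix of rank at most $2K$ and norm at most $\sqrt\varepsilon$. The inner product of this matrix with $E$ is at most $\sqrt{2K\varepsilon}\,\|E\|_{\rm op}$. Summing along the chain bounds the left side of (6.3) by
$$C\Lambda\sqrt{\frac J{Nd}}+\frac{CJ}{Nd\,\varepsilon}+C\sqrt{\frac{K\varepsilon}d}.$$
Since $\Lambda^2J/(Nd)\le C\varepsilon^2/C_0$, this is at most $\varepsilon/8$ for large $C_0$.

Finally, $J\ge N\varepsilon$ and $N\varepsilon_0\ge N\Lambda/d\ge\log N$. The failure probabilities therefore sum to at most $C/N$, which proves the claim.

Now let $\hat\Theta=\Pi_{ST}Y$ be as in the theorem, and put $\bar\Theta=\Pi_{ST}W$. Compare $\|\Pi_{ST}Y\|^2$ with the same quantity for the labels of $\Theta^*$. Expanding both squares and using (2.2) gives
$$\mathcal E(\bar\Theta)=\|\Theta^*\|^2-\|\bar\Theta\|^2\le2\langle\bar\Theta-\Theta^*,E\rangle+CK/d+\varepsilon_{\rm opt}.$$
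If $\mathcal E(\bar\Theta)>\varepsilon_0$, apply (6.3) with $\mathcal E(\bar\Theta)\le\varepsilon<2\mathcal E(\bar\Theta)$. This yields $\mathcal E(\bar\Theta)\le CK/d+2\varepsilon_{\rm opt}$. In either case (3.1) follows, because $\mathcal E(\hat\Theta)=\mathcal E(\bar\Theta)+\|\Pi_{ST}E\|^2$. $\square$

## 7. Discussion

We have shown that optimizing the block parameters and class sizes forces a co-clustering to be regular, whatever the data. To our knowledge, Theorem 3.1 is the first exact polynomial-time guarantee for these criteria on worst-case arrays under a condition on the gain alone.

Lemma 4.1 has predecessors in vector quantization. The cell boundaries of an optimal quantizer carry no mass [Graf and Luschgy (2000), Theorem 4.2], and stability under moves of single points opens a gap between clusters [Telgarsky and Vattani (2010)]. Our lemma is a quantitative form of these observations for sets of nodes. Levrard (2015) derives fast rates by assuming a linear margin bound with a sufficiently small constant. The constant that holds automatically is large, and Lemmas 5.1 and 6.2 show how to use it nonetheless.

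The algorithm borrows two devices. Recursion on the variables whose labels remain in doubt appears in the approximation schemes of Giotis and Guruswami (2006) and Karpinski and Schudy (2009). Enumeration in a low-rank approximation follows Frieze and Kannan (1999) and Arora, Barak and Steurer (2015). Regularity is what lets the recursion continue, with bounded branching, until no error remains. The sample size needed to approximate dense problems has recently been settled [Bei and Wu (2026), Bender and Krauthgamer (2026)], but the sampled instance must still be solved.

Corollary 3.2 is an instance of the thesis that clustering is easy when it is meaningful [Daniely, Linial and Saks (2012)]. The $K$-means problem is NP-hard for $K=2$ [Aloise et al. (2009)]. Exact algorithms are known in fixed dimension [Inaba, Katoh and Imai (1994)] and under perturbation resilience [Angelidakis, Makarychev and Makarychev (2017)]. The closest hypothesis to ours is that of Awasthi, Blum and Sheffet (2010), who compare the costs of $K-1$ and $K$ centers. They obtain an approximation scheme for unrestricted $K$, whereas we obtain the exact optimum for fixed $K$ and bounded data.

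On the statistical side, fast oracle inequalities with constant one are known for exponentially weighted averages of blockmodels [Donier-Meroz et al. (2023)]. Such an average is no longer a $K$-class co-clustering. Selecting a single model from a general family incurs the slower square-root rate [Juditsky, Rigollet and Tsybakov (2008)], and Theorem 3.2 shows that co-blockmodels avoid this loss.

The results have several limits.

- The exponent in Theorem 3.1 is far too large for practical use. It grows with $K$, so there is no conflict with the low-degree lower bounds of Luo and Gao (2024).
- For sparse arrays we compute a fit within $O(1/d)$ of the optimum, rather than the optimum itself.
- For dense arrays with growing $K$, Theorems 3.2 and 3.3 differ by a factor of $\sqrt K$, in addition to logarithms.
- We do not cover prescribed class sizes, or the constraint $S=T$ used for undirected blockmodels. In the first case the move in Lemma 4.1 is not allowed. In the second, the moved nodes interact with one another, and this can cancel the gain from refitting.

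## Appendix A: Proofs of Theorem 3.1 and Corollaries 3.1–3.3

### A.1. The fitting procedure

Let $Y=A/\rho$, $\delta\in(0,1]$ and $B\ge1$, and take $M$ from (4.4). The procedure $\mathrm{Fit}(K,\delta,B)$ performs the following steps for both $Y$ and its transpose.

1. Enumerate all tables of class sizes and block edge counts. There are at most $(mn+1)^{K^2+2K}$ of them.
2. For each table, choose $\beta_{ab}$ so that $\psi'(\beta_{ab})$ is the implied block mean of $Y$, and put $\beta_{ab}=0$ on empty blocks. Discard the table unless $\beta$ exists and $\max|\beta_{ab}|\le B$.
3. Form $\pi$ as in Proposition 4.1, and run the algorithm of Theorem 4.1.
4. For each listed $T'$, choose $S'(i)\in\mathcal A_0(x_i(T'))$. Let $T''$ minimize $L(\beta,S',\cdot)$, which can be done one column at a time.

It returns the triple $(\beta,S',T'')$ with the smallest criterion, in total time $(mn)^{M^C}$.

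Suppose that $\delta_K\ge\delta$, that some minimizer $(\beta,S,T)$ has $\max|\beta_{ab}|\le B$, and that $Y=W+E$ as in Theorem 4.1. We may set $\beta$ to zero on empty blocks, so the table of this minimizer is examined. By Lemma 4.2 and Proposition 4.1, $(S,T)$ is regular in one of the two orientations. The left side of (4.5) equals $\{L(\beta,S',T)-L_K\}/(2B)$. Therefore
$$L(\text{output})\le L_K+120BM\eta^2/\gamma^2. \tag{A.1}$$

### A.2. Proof of Theorem 3.1

Take $W=A$ and $E=0$ in (A.1). This proves part 2.

For part 1, all block means lie in $[0,1]$, so $\mathrm{Fit}(K,\delta,1)$ is exact whenever $\delta_K\ge\delta$. To find a suitable $\delta$, try $\delta=1/2,1/4,\dots$ in turn. Let $\hat L_K$ be the value returned by $\mathrm{Fit}(K,\delta,1)$. Let $\hat L_{K-1}$ be the smallest of $L_1$ and the values of $\mathrm{Fit}(k,\delta/K,1)$ for $2\le k<K$.

Consider the largest $k<K$ such that $k=1$ or $\delta_k\ge\delta/K$. Its optimum is found exactly, so
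$$L_{K-1}\le\hat L_{K-1}\le L_k\le L_{K-1}+\delta .$$
Stop when $\hat L_{K-1}-\hat L_K\ge2\delta$. This inequality certifies that $\delta_K\ge\delta$, and hence that the fit is optimal. It holds as soon as $2\delta\le\delta_K$, which gives the stated running time. Interleaving the computation with exhaustive search ensures termination when $\delta_K=0$. $\square$

### A.3. Proof of Corollary 3.1

Define $L_k(\omega)$ by replacing the sum in the least squares criterion with an integral, and the labelings with measurable partitions.

Theorem 4.1 of Choi and Wolfe (2014) concerns the maximum of $(mn)^{-1}\sum A_{ij}\Gamma_{S(i)T(j)}$ over labelings with given proportions. It states that this maximum is within $\mathcal O_P(n^{-1/4})$ of the corresponding supremum for $\omega$, uniformly in the proportions and in $\Gamma\in[-1,1]^{k\times k}$. Rounding population proportions costs $O(k/n)$. Hence $L_k\to L_k(\omega)$ in probability, and it suffices to prove that $L_K(\omega)<L_{K-1}(\omega)$.

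Suppose that equality holds. Let $\omega_l$ be the block averages of $\omega$ along a minimizing sequence of $(K-1)$-class partitions. Let $U$ lie in one row class and $V$ in one column class, and put $h=\int_{U\times V}(\omega-\omega_l)$. The function $\omega_l+h1_{U\times V}$ has $K$ classes, and it improves the criterion by at least $h^2/2$. Thus $h\to0$ uniformly in $U$ and $V$.

Every measurable rectangle is a union of at most $K^2$ such pieces, so $\omega_l\to\omega$ weakly in $L^2$. Then
$$\|\omega-\omega_l\|^2=\langle\omega-\omega_l,\omega\rangle\to0 .$$
Along a subsequence, $\omega_l(x,\cdot)\to\omega(x,\cdot)$ in $L^2$ for almost every $x$. Among any $K$ such points, two share a class infinitely often. Hence $\omega$ has at most $K-1$ distinct rows, up to null sets, and likewise for columns. It is therefore a $(K-1)$-class co-blockmodel, contrary to assumption. $\square$

### A.4. Proof of Corollary 3.2

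In this proof, norms and inner products are those of the space containing the data. Let $S$ be optimal, with centroids $c_a$. Merging two classes shows that $\mu_a\|c_a-c_{a'}\|^2\ge\delta$ for all $a\ne a'$. In particular $\mu_a\ge\delta/4$.

The proof of Lemma 4.1 applies to the losses $\|v\|^2/2-\langle z_i,v\rangle$, with $\kappa=1$. Thus a proportion at most $16K^2t/\delta$ of the points have their two best scores $\langle z_i,c_a\rangle-\|c_a\|^2/2$ within $t$ of each other. Each such gap is consequently at least $g_0=\delta/(16K^2m)$.

Let $\alpha_a$ be $\|c_a\|^2/2$ rounded down to a multiple of $g_0/2$. This rounding preserves the best labels and at least half of every gap.

Take $Y$ to be the Gram matrix, $T=S$, and
$$\pi=(\delta/8)\,\big(\operatorname{diag}(1/\mu_a),\alpha,\alpha\big).$$
The row and column scores of point $i$ both equal $(\delta/8)(\langle z_i,c_a\rangle-\alpha_a)$. Hence $(S,S)$ is regular with $M=256K^2/\delta^2$.

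There are at most $(CKm/\delta)^{CK}$ possibilities for $(\mu,\alpha)$. Apply Theorem 4.1 with $\eta=0$ to each, and return the best listed partition. $\square$

### A.5. Proof of Corollary 3.3

If $\omega$ is a co-blockmodel with fewer than $K$ classes, replace $K$ by the least sufficient number. The approximation error remains zero, and the case of one class is trivial. By Section A.3 we may then take
$$\delta=\{L_{K-1}(\omega)-L_K(\omega)\}/2>0 .$$
These values of $K$ and $\delta$ are the two tuning constants.

By (2.1) and (2.2), the optimal criteria for $Y$ and for $W$ differ by $o_P(1)$. The same is true of a dense array drawn from $W$, to which Section A.3 applies. Hence the gain of $Y$ is at least $\delta$ with probability tending to one. With probability tending to one we also have $\|E\|_{\rm op}\le\eta=Cd^{-1/2}$ and, by a Chernoff bound, every row and column mean of $Y$ is at most $6$.

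It remains to bound an optimal $\beta$, which we set to zero on empty blocks. Orient the array so that (4.1) holds, and let $b$ be the smallest column class. Every fitted column has norm at most $1+\eta/\sqrt{\nu_b}$. Thus (4.1) gives
$$\sqrt{\delta/3}\le2\sqrt{\nu_b}+2\eta .$$
For large $n$ this implies $\nu_b\ge\delta/48$, so every block mean is at most $288/\delta$.

By (A.1), $\mathrm{Fit}(K,\delta,288/\delta)$ returns labels with $\varepsilon_{\rm opt}=O(1/d)$. Theorem 3.2, applied conditionally on $W$, completes the proof. $\square$

## Appendix B: Proof of Theorem 3.3

Split the columns into $K$ equal groups. A Hadamard matrix gives orthonormal vectors $h_1,\dots,h_K\in\{\pm1\}^n$ that are constant on these groups. Put
$$\tau=\frac1{12\sqrt d},\qquad p=\frac2n\Big\lfloor\frac{n\tau}{32K}\Big\rfloor,\qquad P=\binom K2p,\qquad \mu=\frac{1-P}K .$$
The hypotheses imply that $\tau/(32K)\le p\le\tau/(16K)$, that $\mu\ge1/(2K)$ and $Kp\le\mu/4$, and that $n\mu$ is an integer.

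Let $W_i=\frac12+\frac18w_i$, where the $w_i$ are as follows. For each $a$, a proportion $\mu$ of the rows have $w_i=h_a$. For each pair $a<b$, a proportion $p$ have
$$w_i=h_a+h_b+\tau s_i(h_a-h_b),$$
with independent uniform signs $s_i$. All entries of $W$ lie in $[1/4,3/4]$.

In the units of $w$, a matrix with rows $c_{S(i)}$ has squared error $\|w\|^2$ minus its *value*,
$$\frac1n\sum_i\big\{2\langle w_i,c_{S(i)}\rangle-\|c_{S(i)}\|^2\big\}.$$
Let $F(w)$ be the maximum value over all $S$ and all $c_1,\dots,c_K\in\mathbb R^n$. Assigning each row to its nearest $h_a$ gives a member of $\mathcal M_K$ with value $1+2\tau P$.

We first bound $F(w^0)$, where $w^0$ is obtained by setting every $s_i$ to zero. A row $h_a$ contributes $1-\|v-h_a\|^2$ at a center $v$, and a row $h_a+h_b$ contributes $2-\|v-h_a-h_b\|^2$. Hence
$$F(w^0)\le K\mu/2+P+K\sup_v\Phi(v),$$
where
$$\Phi(v)=\mu\sum_a\big(\tfrac12-\|v-h_a\|^2\big)_++p\sum_{a<b}\big(1-\|v-h_a-h_b\|^2\big)_+ .$$
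At most one term of the first sum is positive. The pairs with positive terms in the second sum must intersect one another, so there are at most $K$ of them.

If $v$ is farther than $1/2$ from every $h_a$, then $\Phi(v)\le\mu/4+Kp\le\mu/2$. If $v=h_a+u$ with $\|u\|\le1/2$, only pairs containing $a$ contribute, and
$$\Phi(v)\le\mu/2-\mu\|u\|^2+2p\sqrt K\|u\|\le\mu/2+Kp^2/\mu .$$
Using $K^2p\le4P$, we conclude that $F(w^0)\le1+2K^3p^2\le1+\tau P/2$.

The two possible laws of row $i$ of $A$ have Kullback–Leibler divergence at most $d\tau^2$. By Pinsker's inequality, the posterior mean $\bar s_i=\mathbb E(s_i\mid A)$ satisfies $\mathbb E|\bar s_i|\le1/12$.

Value is affine in $w$, so the expected value of any estimator is at most $\mathbb EF(\bar w)$, where $\bar w=\mathbb E(w\mid A)$. Optimal centers for $\bar w$ are averages of its rows, and so have norm at most $2$. Therefore
$$\mathbb EF(\bar w)\le F(w^0)+4\sqrt2\,\tau P/12\le1+\tau P .$$
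The Bayes excess risk is thus at least $\tau P/64\ge cK/d$. $\square$

## Appendix C: Proof of Proposition 3.1

We reduce from maximum cut. Let $G$ be the adjacency matrix of a graph on $p$ vertices, and put
$$Z=I-\frac G{8p^2},\qquad X=\begin{pmatrix}Z&-Z\\-Z&Z\end{pmatrix}.$$
The rows and columns of $X$ sum to zero.

Consider a two-class co-clustering whose smaller row and column classes have $u,v\in\{1,\dots,p\}$ elements. Subtract the second half of each of their indicator vectors from the first half, obtaining $x,y\in\{0,\pm1\}^p$. With ordinary matrix multiplication,
$$p\,\|\Pi_{ST}X\|=\frac{|x^{\mathsf T}Zy|}{\sqrt{u(2-u/p)\,v(2-v/p)}} .$$
If $u<p$ or $v<p$, this is at most $(1+1/(8p))/\sqrt{1+1/p}<1$. If $u=v=p$ and $|x^{\mathsf T}y|\le p-1$, it is again less than one. In the remaining case $x=\pm y\in\{\pm1\}^p$. Consequently
$$\max_{S,T}p\,\|\Pi_{ST}X\|=1-\frac1{8p^3}\min_{x\in\{\pm1\}^p}x^{\mathsf T}Gx\ \ge1,$$
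and this number determines the maximum cut of $G$.

Put $W=(1+X)/2$, so that $\|\Pi_{ST}W\|^2=(1+\|\Pi_{ST}X\|^2)/4$. Knowing the optimal criterion for $W$ to within $cp^{-5}$ therefore determines the maximum cut. Replacing every entry by a constant square block of a common size preserves the optimum, because identical rows or columns may be given identical labels.

To obtain a binary array, take a prime $q$ between $Cp^{10}$ and $2Cp^{10}$. Replace an entry $\theta$ of $W$ by the $q^2\times q^2$ block
$$1\{u_1v_1+u_2+v_2\in I_\theta\},\qquad (u_1,u_2),(v_1,v_2)\in\mathbb F_q^2,$$
where $I_\theta\subset\mathbb F_q$ has $\lfloor q\theta\rfloor$ elements.

Expand the indicator in additive characters. The constant term is within $1/q$ of $\theta$. The other terms have coefficients bounded by one. Their matrices have operator norm $q^{-1/2}$, and have mutually orthogonal row spaces and column spaces. The binary array is thus within $2q^{-1/2}$ of the enlarged $W$ in operator norm. By (2.2), the optimal criteria differ by $O(q^{-1/2})$, which completes the reduction. $\square$
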